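\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{Repeated patterns, decoupling \\ and the shotgun assembly threshold of lattice fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shotgun assembly asks for the reconstruction of a random labeling of a $d$-dimensional box of side $n$ from the multiset of its patterns of side $r$. Mossel and Ross conjectured a sharp threshold for independent labels with an arbitrary law, for the Ising and Potts models at every positive temperature, and for proper colorings with at least $3d$ colors. Using decoupling inequalities in place of mixing, we prove this for all $d\geq2$. The threshold is $r^d=\gamma\log n$, where $\gamma=\max_{2\leq j\leq d}j/s_{2^j/(2^j-1)}$ and $s_\alpha$ is the specific R\'enyi entropy of order $\alpha$.

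\medskip
\noindent\textbf{MSC2020:} \emph{Primary} 60C05, 82B20; \emph{Secondary} 60G60, 94A17, 37B20.
\end{abstract}

\section{Introduction}

The mathematical study of DNA sequencing has shown that the possibility of assembling a random word from its short subwords is governed by its repetitions. For independent or Markov letters, the critical length of the subwords is expressed through the R\'enyi entropy of order two~\cite{DFS94,AMRW96,MBT13}. Mossel and Ross~\cite{MR19} posed the corresponding problem for labelings of a box in $\zz^d$, $d\geq 2$, and found the order of magnitude of the critical size for independent labels. They conjectured that the transition is sharp for every law of the labels. They also predicted the same for the Ising and Potts models at all positive temperatures and for uniform proper colorings with at least $3d$ colors, and asked for the value of the threshold. The case of independent \emph{uniform} labels was settled by Ding and Liu~\cite{DL23}; see also Narayanan and Yap~\cite{NY}. To our knowledge, the other cases have remained open.

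One difficulty is that fine estimates on the occurrence of patterns in Gibbs fields, such as those of~\cite{ACRV04}, require mixing conditions that fail at low temperature. In their work on entropy production, Cristadoro, Degli Esposti, Jak\v{s}i\'c and Raqu\'epas~\cite{CDJR23} showed that, on the exponential scale, recurrence estimates need only \emph{decoupling} inequalities. An upper inequality keeps a word from appearing too early, and a lower one forces it to appear in time. Gibbs fields satisfy both inequalities at every temperature. We use this idea to prove the conjectures of Mossel and Ross and to compute the threshold. The answer is new already for biased coin flips in the plane, where it is given by the R\'enyi entropy of order $4/3$.

Section~\ref{sec-notions} fixes the notation. In Section~\ref{sec-shotgun} we describe the problem and state the result for Gibbs fields, Theorem~\ref{thm-main}. Section~\ref{sec-dec} contains the decoupling inequalities and our main estimate on repeated patterns, and Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}. Section~\ref{sec-general} extends the result to general decoupled fields and provides an efficient algorithm; these extensions are proved in the Appendix. Examples are collected in Section~\ref{sec-examples}. In Section~\ref{sec-remarks} we comment on the formula and on what the proof owes to earlier work.

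\section{Patterns, pressure and R\'enyi entropies}
\label{sec-notions}

We fix $d\geq2$ and an alphabet $\cA$ with $2\leq q<\infty$ letters. Distances in $\zz^d$ are taken in the supremum norm, and logarithms are natural. Let $\Lambda_k:=\{0,\dots,k-1\}^d$. A \emph{$k$-cube} is a set $Q=z+\Lambda_k$, and $z$ is its \emph{position}. If $x\in\cA^{\Lambda_n}$ and $Q\subseteq\Lambda_n$, the \emph{pattern} of $x$ on $Q$ is
\[
 x_Q:=(x_{z+v})_{v\in\Lambda_k}\in\cA^{\Lambda_k}.
\]
A \emph{copy} of $Q$ is a $k$-cube $Q'\subseteq\Lambda_n$ with $Q'\neq Q$ and $x_{Q'}=x_Q$. It may overlap $Q$. A cube that has a copy is called \emph{repeated}, and so is its position.

An \emph{interaction} is a translation-invariant family $\Phi$ of functions $\Phi_X:\cA^X\to\mathbb{R}$, indexed by the finite nonempty sets $X\subset\zz^d$, such that $\|\Phi\|:=\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$. The inverse temperature is included in $\Phi$. The Gibbs distribution on $\cA^{\Lambda_k}$ with free boundary condition and the \emph{pressure} are
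\[
 \pi_k(w):=\frac{1}{Z_k(\Phi)}\exp\Big(-\sum_{X\subseteq\Lambda_k}\Phi_X(w)\Big),
 \qquad p(\Phi):=\lim_{k\to\infty}\frac{\log Z_k(\Phi)}{k^d};
\]
see~\cite[Ch.~15]{Ge11} for the existence of the limit. A \emph{Gibbs family} for $\Phi$ is a sequence $(\P_n)$ in which each $\P_n$ is either the Gibbs distribution on $\cA^{\Lambda_n}$ with a free or an arbitrary fixed boundary condition, or the marginal on $\Lambda_n$ of an infinite-volume Gibbs measure. That measure need not be unique, ergodic or translation invariant.

For $\alpha>1$, the \emph{specific R\'enyi entropy} is
\begin{equation}\label{eq-renyi}
 s_\alpha:=-\lim_{k\to\infty}\frac{1}{(\alpha-1)k^d}\log\sum_{w}\pi_k(w)^\alpha .
\end{equation}
It is nonincreasing in $\alpha$. Since the sum equals $Z_k(\alpha\Phi)/Z_k(\Phi)^\alpha$, we have
\[
 s_\alpha=\frac{\alpha p(\Phi)-p(\alpha\Phi)}{\alpha-1}.
\]
Under $\pi_k$, each letter has conditional probability at least $a:=q^{-1}\e^{-2\|\Phi\|}$ at each site, given the other sites. Hence $\max_w\pi_k(w)\leq(1-a)^{k^d}$, and $s_\alpha>0$.

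\section{Shotgun assembly}
\label{sec-shotgun}

\begin{definition}
For $1\leq r\leq n$, the \emph{deck} $\cD_r(x)$ of $x\in\cA^{\Lambda_n}$ is the multiset of the patterns $x_Q$, where $Q$ ranges over the $r$-cubes in $\Lambda_n$. The labeling $x$ is \emph{$r$-identifiable} if no other element of $\cA^{\Lambda_n}$ has the same deck.
\end{definition}

\begin{example}
Let $d=2$, $n=4$ and $r=2$. The labelings
\[
 \begin{matrix}0&0&0&0\\0&1&0&0\\0&0&0&0\\0&0&0&0\end{matrix}
 \qquad\text{and}\qquad
 \begin{matrix}0&0&0&0\\0&0&1&0\\0&0&0&0\\0&0&0&0\end{matrix}
\]
are not identifiable. Both decks consist of five blank patterns and the four patterns with a single~$1$.
\end{example}

The threshold is expressed in terms of
\begin{equation}\label{eq-gamma}
 \alpha_j:=\frac{2^j}{2^j-1}\qquad\text{and}\qquad
 \gamma:=\max_{2\leq j\leq d}\ \frac{j}{s_{\alpha_j}} .
\end{equation}
In terms of the pressure, $s_{\alpha_j}=2^jp(\Phi)-(2^j-1)p(\alpha_j\Phi)$.

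\begin{theorem}\label{thm-main}
Let $(\P_n)$ be a Gibbs family, let $0<\epsilon<1$, and let $1\leq r=r(n)\leq n$.
\begin{enumerate}
\item[(a)] If $r^d\leq(1-\epsilon)\gamma\log n$ for all large $n$, then
\[
 \lim_{n\to\infty}\ \sup_F\ \P_n\big(\{x:F(\cD_r(x))=x\}\big)=0,
\]
where $F$ ranges over all maps from decks to labelings. In particular, the probability that $x$ is $r$-identifiable tends to $0$.
\item[(b)] If $r^d\geq(1+\epsilon)\gamma\log n$ for all large $n$, then the probability that $x$ is $r$-identifiable tends to $1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\Phi=0$ we have $s_\alpha=\log q$ for all $\alpha$, so $\gamma=d/\log q$. This is the threshold of Ding and Liu~\cite{DL23}.
\end{remark}

Taking a one-site interaction gives the case of independent labels.

\begin{corollary}\label{cor-iid}
For independent labels with a fully supported law $\nu$ on $\cA$, the conclusions of Theorem~\ref{thm-main} hold with
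\[
 \gamma=\max_{2\leq j\leq d}\ \frac{j}{-(2^j-1)\log\sum_{a\in\cA}\nu(a)^{2^j/(2^j-1)}} .
\]
\end{corollary}

\section{Decoupling and repeated patterns}
\label{sec-dec}

Apart from~\eqref{eq-renyi} and the positivity of $s_\alpha$, the proof uses only the following property of Gibbs families.

\begin{lemma}\label{lem-dec}
There are numbers $c_k\geq0$ with $c_k=o(k^d)$ such that, for every $n$, every $k$-cube $Q\subseteq\Lambda_n$ and every pattern $w$, almost surely
\begin{align}
 \P_n(x_Q=w\mid x_v,\ v\notin Q)&\leq\e^{c_k}\pi_k(w),\label{eq-ud}\\
 \P_n(x_Q=w\mid x_v,\ v\notin Q)&\geq\e^{-c_k}\pi_k(w).\label{eq-ld}
\end{align}
\end{lemma}

\begin{proof}
Let $b_k$ be the sum of $\|\Phi_X\|_\infty$ over the sets $X$ that meet both $Q$ and its complement. Since $\|\Phi\|<\infty$, we have $b_k=o(k^d)$. The labels outside $Q$ change the energy of a pattern on $Q$ by at most $b_k$, so we may take $c_k=2b_k$. For the marginal of an infinite-volume measure, average these bounds over the labels outside $\Lambda_n$.
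\end{proof}

By successive conditioning, both inequalities multiply over disjoint cubes. The next lemma uses~\eqref{eq-ud} to bound the probability of many simultaneous repetitions. The copies are allowed to overlap each other and the original cubes in any way. We write $\|\pi_k\|_\alpha:=(\sum_w\pi_k(w)^\alpha)^{1/\alpha}$.

\begin{lemma}\label{lem-rep}
Let $Q_1,\dots,Q_B$ be disjoint $k$-cubes in $\Lambda_n$, let $\cL$ be a set of at most $L$ $k$-cubes in $\Lambda_n$, where $L\geq1$, and let $\theta_1,\dots,\theta_B\in(0,\frac12]$. Then
\[
 \P_n(\text{every $Q_b$ has a copy in }\cL)
 \leq\prod_{b=1}^B\Big[(2+k^d\log q)\,\e^{c_k}\,L^{\theta_b}\,\|\pi_k\|_{1/(1-\theta_b)}\Big].
\]
\end{lemma}

\begin{proof}
List the patterns in order of nonincreasing $\pi_k$-probability, and let $N(w)\geq1$ be the rank of $w$. Since $N(w)\pi_k(w)^\alpha\leq\|\pi_k\|_\alpha^\alpha$, we have
\begin{equation}\label{eq-rank}
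 \pi_k(w)\leq\|\pi_k\|_{1/(1-\theta)}\,N(w)^{-(1-\theta)}\quad(0<\theta<1),
 \qquad \sum_wN(w)^{-1}\leq1+k^d\log q .
\end{equation}
Condition on the labels outside $\bigcup_bQ_b$. The event becomes a set $E$ of tuples $\mathbf w=(w_1,\dots,w_B)$ of patterns, and by~\eqref{eq-ud} each tuple has conditional probability at most $\prod_b\e^{c_k}\pi_k(w_b)$. In view of~\eqref{eq-rank}, it is enough to show that
\begin{equation}\label{eq-kraft}
 \sum_{\mathbf w\in E}\ \prod_{b=1}^BN(w_b)^{-(1-\theta_b)}L^{-\theta_b}\leq(2+k^d\log q)^B .
\end{equation}

Order $\zz^d$ lexicographically. For $\mathbf w\in E$, let $I_-(\mathbf w)$ be the set of $b$ such that $Q_b$ has a copy in $\cL$ at an earlier position, and let $I_+(\mathbf w)$ be its complement. For $b\in I_+(\mathbf w)$, the cube $Q_b$ has a copy in $\cL$ at a later position. Form a random set $I$ by choosing one of $I_-(\mathbf w)$ and $I_+(\mathbf w)$ with a fair coin and keeping each of its elements $b$ with probability $2\theta_b$. Each index $b$ then belongs to $I$ with probability $\theta_b$, and Jensen's inequality for the exponential gives
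\begin{equation}\label{eq-jensen}
\begin{split}
 \prod_{b}N(w_b)^{-(1-\theta_b)}L^{-\theta_b}
 &\leq\mathbb E\Big[L^{-|I|}\prod_{b\notin I}N(w_b)^{-1}\Big]\\
 &\leq\frac12\sum_{\pm}\ \sum_{I\subseteq I_\pm(\mathbf w)}L^{-|I|}\prod_{b\notin I}N(w_b)^{-1}.
\end{split}
\end{equation}

Fix a sign, a set $I$ and the patterns $(w_b)_{b\notin I}$. We claim that at most $L^{|I|}$ tuples $\mathbf w\in E$ with these patterns satisfy $I\subseteq I_\pm(\mathbf w)$. For the minus sign, specify for each $b\in I$ an earlier copy $Q_b+z_b\in\cL$. There are at most $L^{|I|}$ ways to do so. For $b\in I$ and $v\in Q_b$ we then have $x_v=x_{v+z_b}$, and $v+z_b$ precedes $v$. All other labels are known, so scanning $\Lambda_n$ in increasing order determines $x$. For the plus sign, scan in decreasing order. This proves the claim.

Summing~\eqref{eq-jensen} over $\mathbf w\in E$ therefore gives at most
$\sum_I(1+k^d\log q)^{B-|I|}=(2+k^d\log q)^B$, which is~\eqref{eq-kraft}.
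\end{proof}

\section{Proof of Theorem~\ref{thm-main}}
\label{sec-proof}

Step~1 proves~(a), and Steps~2--4 prove~(b). We take $n$ large throughout, and ``with high probability'' means with probability tending to $1$. When we distinguish ranges of $r$, we argue along the corresponding subsequences.

\paragraph{Step 1: Below the threshold.}
Let $j$ attain the maximum in~\eqref{eq-gamma}, and put $K:=2^j$ and $\alpha:=\alpha_j$. Then
\begin{equation}\label{eq-below}
 s_\alpha r^d\leq(1-\epsilon)j\log n .
\end{equation}
Since $\max_w\pi_k(w)\leq\|\pi_k\|_\alpha$ and $s_\alpha>0$, we can fix $k_0$ with $\e^{c_{k_0}}\max_w\pi_{k_0}(w)\leq\frac12$. Consider the box
\[
 \Gamma:=\{-r+1,\dots,r+k_0-2\}^j\times\{0,\dots,r+k_0-2\}^{d-j},
\]
and call $\Lambda_{k_0}\subseteq\Gamma$ its \emph{core}. Using translations in $\zz^j\times\{0\}^{d-j}$, place
\[
 J:=\lfloor n/(2r+k_0)\rfloor^j=n^{j-o(1)}
\]
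disjoint translates of $\Gamma$ in $\Lambda_n$. We call them \emph{chambers}. An $r$-cube in $\Lambda_n$ that meets the core of a chamber is contained in that chamber.

We shall define what it means for a chamber to be \emph{good}, in terms of its labels outside its core, and find numbers $\lambda$ and $M\geq1$ with the following properties:
\begin{enumerate}
\item[i.] given the labels outside a chamber, it is good with probability at least $\lambda$;
\item[ii.] the patterns of all $r$-cubes inside good chambers belong to a deterministic set of size at most $M$;
\item[iii.] $J\lambda\geq n^\epsilon M$.
\end{enumerate}
If $q^{r^d}\leq n$, we declare every chamber good and take $\lambda=1$ and $M=n$. Property~iii holds because $j\geq2$.

Otherwise $r\to\infty$, and we put $k:=\lfloor\sqrt r\rfloor$. Let $\pi_{(t)}$ be the $t$-th largest value of $\pi_k$, counted with multiplicity. Choose $t$ to maximize $t\pi_{(t)}^\alpha$, and let $W$ consist of the $t$ most likely patterns. Then $\pi_k(W)\geq t\pi_{(t)}$ and $\sum_w\pi_k(w)^\alpha\leq(1+k^d\log q)\,t\pi_{(t)}^\alpha$. Since $(\alpha-1)(K-1)=1$, it follows from~\eqref{eq-renyi} that
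\begin{equation}\label{eq-W}
 \frac{\pi_k(W)^K}{|W|}\geq\big(t\pi_{(t)}^\alpha\big)^{K-1}\geq\e^{-s_\alpha k^d-o(k^d)} .
\end{equation}
The \emph{tiles} of $\Gamma$ are the $k$-cubes with position in $k\zz^d$ that lie in $\Gamma$ and avoid the core. There are $(K+o(1))(r/k)^d$ of them, and they cover all but $o(r^d)$ sites of $\Gamma$. Translate them to each chamber, and call a chamber good if all its tiles carry patterns from $W$.

By~\eqref{eq-ld} and the bound $\pi_k(W)\geq q^{-k^d}$, Property~i holds with
\[
 \lambda=\pi_k(W)^{K(r/k)^d}\,\e^{-o(r^d)} .
\]
An $r$-cube in a chamber has at most $|\Gamma|$ possible positions relative to that chamber. It contains at most $(r/k)^d$ whole tiles, and these cover all but $o(r^d)$ of its sites. Hence Property~ii holds with
\[
 M=|W|^{(r/k)^d}\,\e^{o(r^d)} .
\]
By~\eqref{eq-W} and~\eqref{eq-below}, $J\lambda/M\geq n^{j-o(1)}\e^{-s_\alpha r^d}\geq n^{\epsilon j-o(1)}$, which gives Property~iii.

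Now let $m$ be the number of good chambers. By Property~i, it dominates a binomial variable with parameters $J$ and $\lambda$. By Property~iii, $m\geq n^\epsilon M/2$ with high probability. Condition on the labels outside all cores, which determine the good chambers, and then on the labels in the cores of the other chambers. By~\eqref{eq-ud} and the choice of $k_0$, each way of filling the $m$ remaining cores has conditional probability at most $2^{-m}$. By Property~ii, these fillings produce at most $(n^d+1)^M$ different decks. A map $F$ recovers at most one filling per deck. When $m\geq n^\epsilon M/2$, its conditional probability of success is thus at most
\[
 (n^d+1)^M2^{-m}\leq\big((n^d+1)\,2^{-n^\epsilon/2}\big)^M,
\]
which tends to $0$. This proves~(a).

\paragraph{Step 2: Repeated cubes form small islands.}
From now on, $r^d\geq(1+\epsilon)\gamma\log n$ and $k:=r-1$. Put
\[
 \eta_j:=(2+k^d\log q)\,\e^{c_k}\|\pi_k\|_{\alpha_j},
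 \qquad\delta:=\frac{\epsilon\,s_{4/3}}{2(1+\epsilon)} .
\]
Since $\alpha_j=1/(1-2^{-j})$, a cube with $\theta_b=2^{-j}$ contributes the factor $L^{2^{-j}}\eta_j$ in Lemma~\ref{lem-rep}. By~\eqref{eq-renyi}, $\eta_j^{2^j}=\exp(-s_{\alpha_j}r^d+o(r^d))$. For $2\leq j\leq d$ we have $s_{\alpha_j}\geq s_{4/3}$ and $s_{\alpha_j}\gamma\geq j$, so $s_{\alpha_j}r^d\geq j\log n+2\delta r^d$. Therefore
\begin{equation}\label{eq-eta}
 \eta_j^{2^j}\leq n^{-j}\e^{-\delta r^d}\qquad(2\leq j\leq d).
\end{equation}
Apply Lemma~\ref{lem-rep} with $\cL$ the set of all $k$-cubes in $\Lambda_n$, $L=n^d$ and $\theta_b=2^{-d}$. It shows that any $B$ given disjoint $k$-cubes are all repeated with probability at most $\rho^B$, where
\[
 \rho:=\exp(-2^{-d}\delta r^d).
\]
As $r^d\geq\gamma\log n$, we can fix an integer $B\geq2$, independent of $n$, such that $\rho^B\leq n^{-d-1}$.

Let $V:=\{0,\dots,n-k\}^d$ be the set of positions of $k$-cubes. We claim that, with high probability, the repeated positions are covered by rectangular boxes in $V$, called \emph{islands}, such that
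\begin{equation}\label{eq-islands}
 \text{the islands have diameter at most $10Br$, are more than $8r$ apart, and avoid $0$.}
\end{equation}
If $r>\log n$, then $n^d\rho\to0$. With high probability no position is repeated, and we take no islands.

Suppose that $r\leq\log n$. With probability at least
\[
 1-n^d(40Br+1)^{dB}\rho^B-(10Br+1)^d\rho=1-o(1),
\]
no set of diameter at most $20Br$ contains the positions of $B$ disjoint repeated $k$-cubes, and no position within distance $10Br$ of $0$ is repeated. On this event, choose a maximal family of disjoint repeated $k$-cubes. For each of their positions $z$, form the \emph{seed} $(z+[-r,r]^d)\cap V$. By maximality, the seeds cover all repeated positions.

Starting from the seeds, repeatedly replace two boxes at distance at most $8r$ by the smallest box containing both, until no such pair is left. By induction, a box made from $t$ seeds has diameter at most $10rt-8r$. The first box made from at least $B$ seeds would be made from fewer than $2B$ seeds. It would then have diameter at most $20Br$, which is excluded. So each final box has diameter at most $10Br$. It contains a repeated position and hence avoids $0$. This proves~\eqref{eq-islands}.

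Let $V'$ be the complement of the islands in $V$. This set is connected for nearest-neighbor adjacency. Indeed, let $R$ be an island, and let $R^+$ be the box of points of $V$ within distance $1$ of $R$. The set $R^+\setminus R$ lies in $V'$ and is a union of faces of $R^+$. It includes at least one face normal to each coordinate direction, because $R$ is too small to touch two opposite faces of $V$. Faces normal to different directions intersect, and $d\geq2$, so $R^+\setminus R$ is connected. Any path in $V$ between points of $V'$ can thus be diverted around the islands.

Finally, let $U$ be the set of sites of $\Lambda_n$ that lie in no $k$-cube with position in $V'$. It is covered by the sets $R+\Lambda_k$, where $R$ is an island. These sets have diameter at most $11Br$ and are more than $7r$ apart.

\paragraph{Step 3: Reduction to stopping sets.}
Call a nonempty set $D\subseteq U$ a \emph{stopping set} if the following holds. For every $r$-cube $Q\subseteq\Lambda_n$ with $|Q\cap D|=1$, there is an $r$-cube $Q+z\subseteq\Lambda_n$, $z\neq0$, that meets $D$ and satisfies $x_{v+z}=x_v$ for all $v\in Q\setminus D$.

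Assume~\eqref{eq-islands}, and suppose that $y\neq x$ has the same deck as $x$. We show that $D:=\{v:x_v\neq y_v\}$ is a stopping set.

The pattern $x_{\Lambda_r}$ occurs in $y$ at some position $z$. Suppose that $z_l\geq1$ for some $l$, and let $\mathbf e_l$ be the $l$-th unit vector. The pattern of $y$ on the $r$-cube at $z-\mathbf e_l$ contains $x_{\Lambda_k}$ at offset $\mathbf e_l$. This pattern also occurs in $x$, so $x_{\Lambda_k}$ occurs in $x$ at a nonzero position. This contradicts $0\in V'$. Thus $z=0$, and $y=x$ on $\Lambda_r$.

Next, suppose that $v\in V'$ and that $y=x$ on $v+\Lambda_k$. Let $Q\subseteq\Lambda_n$ be an $r$-cube containing $v+\Lambda_k$. We have $y_Q=x_{Q'}$ for some $Q'$, and $Q'=Q$ because $v$ is not repeated. So $y=x$ on $Q$. Any two $k$-cubes with adjacent positions in $V$ lie in a common $r$-cube in $\Lambda_n$. Since $V'$ is connected, we conclude that $D\subseteq U$.

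The $r$-cubes that avoid $D$ contribute the same patterns to both decks. Hence the $r$-cubes that meet $D$ also contribute the same multiset. If $|Q\cap D|=1$, then $y_Q=x_{Q+z}$ for some $Q+z$ meeting $D$, and $z\neq0$ because $y_Q\neq x_Q$. So $D$ is a stopping set.

\paragraph{Step 4: There is no stopping set.}
If there are no islands, then $U$ is empty. We may therefore assume that $r\leq\log n$.

Say that a cube is \emph{near} a site $u$ if all its sites are within distance $12Br$ of $u$. For $0\leq j\leq d$, a \emph{star of type $j$} consists of a site $u\in\Lambda_n$, called its center, and $2^j$ disjoint $k$-cubes in $\Lambda_n$ near $u$, where at least $d-j$ coordinates of $u$ are within $12Br$ of $\{0,n-1\}$. There is a constant $C=C(d,B)$ such that there are at most $n^jr^C$ stars of type $j$, and at most $r^C$ $k$-cubes near any given site.

Assume~\eqref{eq-islands}, and let $D$ be a stopping set. Let $D_1,\dots,D_m$ be its nonempty intersections with the sets $R+\Lambda_k$. We attach a star to each $D_i$, with an arbitrary site of $D_i$ as its center.

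In coordinate $l$, allow the sign $+1$ if $v_l\leq n-r$ for all $v\in D_i$, and allow the sign $-1$ if $v_l\geq r-1$ for all $v\in D_i$. At least one sign is allowed. If only one is, the $l$-th coordinate of the center is within $12Br$ of $\{0,n-1\}$. Let $j$ be the number of coordinates in which both signs are allowed. For each of the $2^j$ allowed sign vectors $\omega\in\{\pm1\}^d$, choose $v^\omega\in D_i$ maximizing $\omega\cdot v$, and set
\[
 Q^\omega:=v^\omega+\prod_{l=1}^d\omega_l\{0,\dots,r-1\},\qquad
 S^\omega:=v^\omega+\prod_{l=1}^d\omega_l\{1,\dots,r-1\}.
\]
Both cubes lie in $\Lambda_n$. By the choice of $v^\omega$ and the separation of the $D_i$, we have $Q^\omega\cap D=\{v^\omega\}$. Since $D$ is a stopping set, the $k$-cube $S^\omega$ has a copy inside an $r$-cube that meets $D$. This copy is near one of the $m$ centers.

The cubes $S^\omega$ are disjoint. To see this, let $\omega\neq\omega'$. The choice of $v^\omega$ and $v^{\omega'}$ gives
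\[
 (\omega-\omega')\cdot(v^\omega-v^{\omega'})\geq0 .
\]
So there is a coordinate $l$ with $\omega'_l=-\omega_l$ and $\omega_lv^\omega_l\geq\omega_lv^{\omega'}_l$. Sites $v\in S^\omega$ satisfy $\omega_lv_l>\omega_lv_l^\omega$, whereas sites $v\in S^{\omega'}$ satisfy $\omega_lv_l<\omega_lv_l^{\omega'}$. Cubes attached to different $D_i$ are disjoint because these sets are more than $7r$ apart.

We have thus found, for some $m\geq1$, a set of $m$ stars whose cubes are all disjoint and all have copies in the set $\cL$ of $k$-cubes near the $m$ centers.

Now fix any set of $m$ stars with disjoint cubes. It determines $\cL$, and we apply Lemma~\ref{lem-rep} with $L=mr^C$. For the cubes of a star of type $j$ we take $\theta_b=2^{-\max(j,2)}$. By~\eqref{eq-eta}, such a star contributes the factor
\begin{align*}
 L\eta_j^{2^j}&\leq Ln^{-j}\e^{-\delta r^d}&&\text{if }j\geq2,\\
 (L^{1/4}\eta_2)^{2^j}&\leq L\big(n^{-2}\e^{-\delta r^d}\big)^{2^j/4}&&\text{if }j\in\{0,1\}.
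\end{align*}
In all cases this is at most $mr^Cn^{-j}\e^{-\delta r^d/4}$. We sum over unordered sets of stars and use $m^m\leq\e^mm!$. The probability that~\eqref{eq-islands} holds and a stopping set exists is at most
\[
 \sum_{m\geq1}\frac1{m!}\Big(\sum_{j=0}^dn^jr^C\cdot mr^Cn^{-j}\e^{-\delta r^d/4}\Big)^m
 \leq\sum_{m\geq1}\Big(\e(d+1)r^{2C}\e^{-\delta r^d/4}\Big)^m .
\]
This tends to $0$ because $r\to\infty$. Together with Steps~2 and~3, this proves~(b).\qed

\section{Generalizations}
\label{sec-general}

The lower inequality~\eqref{eq-ld} fails in the presence of hard constraints. As in~\cite[\S6]{CDJR23}, one can allow a gap between the regions being decoupled. Nor is there any need for an underlying interaction.

\begin{theorem}\label{thm-general}
Let $\P_n$ and $\pi_k$ be probability measures on $\cA^{\Lambda_n}$ and $\cA^{\Lambda_k}$, for $n,k\geq1$. Suppose that there are nonnegative numbers $c_k=o(k^d)$ and nonnegative integers $g_k=o(k)$ such that:
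\begin{enumerate}
\item[i.] the upper inequality~\eqref{eq-ud} holds for all $n$, all $k$-cubes $Q\subseteq\Lambda_n$ and all $w$;
\item[ii.] whenever the set $Q^+$ of sites within distance $g_k$ of a $k$-cube $Q$ lies in $\Lambda_n$, we have, for all $w$ and almost surely,
\[
 \P_n(x_Q=w\mid x_v,\ v\notin Q^+)\geq\e^{-c_k}\pi_k(w).
\]
\end{enumerate}
Then the limits~\eqref{eq-renyi} exist. If $s_{4/3}>0$, both conclusions of Theorem~\ref{thm-main} hold, with $\gamma$ given by~\eqref{eq-gamma}.
\end{theorem}

Above the threshold, reconstruction is also computationally feasible. For independent uniform labels this was shown in~\cite{DL23}.

\begin{theorem}\label{thm-algo}
For each $d\geq2$ there is an algorithm with input $(n,r,\cD_r(x))$ and running time polynomial in $n$ with the following property. Under the hypotheses of Theorem~\ref{thm-general}, if $s_{4/3}>0$ and $r^d\geq(1+\epsilon)\gamma\log n$, it returns $x$ with high probability.
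\end{theorem}

The algorithm is universal: it uses no information about the law of $x$. Both theorems are proved in the Appendix.

\section{Examples}
\label{sec-examples}

\begin{description}
\item[Example 1. Ising and Potts models.]
Theorem~\ref{thm-main} applies to these models in every dimension $d\geq2$, at every inverse temperature $\beta<\infty$ and in every constant external field. This includes critical points and points of phase coexistence. For the planar Ising model with unit coupling and no field,
\[
 \gamma(\beta)=\frac{2}{4p(\beta)-3p(4\beta/3)},
\]
where, by Onsager's formula~\cite{On44},
\[
 p(\beta)=\log2+\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
 \log\big(\cosh^22\beta-(\cos a+\cos b)\sinh2\beta\big)\,\mathrm da\,\mathrm db .
\]
The function $p$ is analytic on $(0,\infty)$ except at the critical point $\beta_c$. The threshold therefore has exactly two singularities there. One is at $\beta_c$, and the other is at $\frac34\beta_c$, inside the high-temperature phase.

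\item[Example 2. Proper colorings.]
Let $q\geq2d+1$, which includes the range $q\geq3d$ proposed in~\cite{MR19}. Let $\P_n=\pi_n$ be uniform on the $Z_n$ proper $q$-colorings of $\Lambda_n$. Every proper partial coloring can be completed greedily. Given the labels outside a $k$-cube, there are therefore at least $Z_{k-2}$ ways to color it. Given the labels outside its $1$-neighborhood, each of its proper colorings has probability at least $1/Z_{k+2}$. Since $Z_{k+2}\leq q^{2d(k+2)^{d-1}}Z_k$, Theorem~\ref{thm-general} applies with $g_k=1$ and $c_k=O(k^{d-1})$.

All the $s_\alpha$ equal $h:=\lim k^{-d}\log Z_k$. Giving one fixed color to all even sites shows that $h\geq\frac12\log(q-1)>0$. Hence $\gamma=d/h$.

\item[Example 3. Hidden Gibbs fields.]
Pass the labels of a Gibbs family independently through a fixed channel, possibly a deterministic one, with a finite output alphabet and at least two possible outputs. The resulting field need not be Gibbsian. However, conditioning first on both the inputs and the outputs outside $Q$ shows that~\eqref{eq-ud} and~\eqref{eq-ld} persist, with $\pi_k$ replaced by its image under the channel. The one-site conditional probabilities stay bounded away from $1$, so $s_{4/3}>0$ and Theorem~\ref{thm-general} applies.
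\end{description}

\section{Remarks}
\label{sec-remarks}

\begin{remark}\textbf{The orders $\alpha_j$.}
The following informal picture explains the formula. A $j$-dimensional face of the box has about $n^j$ sites, and each of them is a corner of $2^j$ essentially disjoint $r$-cubes. Given a set $W$ of patterns, about $n^j\pi_r(W)^{2^j}$ of these sites see patterns from $W$ in all $2^j$ directions. Ambiguity arises when such sites outnumber the patterns in $W$. H\"older's inequality gives
\[
 \pi_r(W)^{2^j}\leq|W|\,\|\pi_r\|_{\alpha_j}^{2^j}=|W|\,\e^{-s_{\alpha_j}r^d+o(r^d)},
\]
and~\eqref{eq-W} shows that this is attained on the exponential scale.

For nonuniform independent labels, $s_\alpha$ is strictly decreasing in $\alpha$. Thus $d/s_1<\gamma<d/s_2$, where $s_1$ is the Shannon entropy. Replacing $\log q$ in the uniform threshold by either $s_1$ or $s_2$ gives the wrong answer.
\end{remark}

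\begin{remark}\textbf{The role of the boundary.}
Let $d\geq3$ and $\nu=(1-t,t)$ in Corollary~\ref{cor-iid}. For $t$ near $\frac12$, the maximum is attained only at $j=d$, which corresponds to the bulk. As $t\to0$ we have $s_{\alpha_j}\sim2^jt$, and the maximum is attained only at $j=2$. For strongly biased labels, the threshold is therefore set by the two-dimensional faces of the box.
\end{remark}

\begin{remark}\textbf{Earlier work and borrowed ideas.}
The plan of the proof of~(b) is that of Ding and Liu~\cite{DL23}: fix a corner, spread through unrepeated $(r-1)$-cubes, and then treat the remaining holes. The idea of comparing the number of decks with the number of labelings appears in~\cite{DL23,NY}. In Step~1 we apply it to a sparse family of atypical chambers. This localization, Lemma~\ref{lem-rep} and the count in Step~4 are what produce the constant~\eqref{eq-gamma}.

The use of upper and lower decoupling to control the appearance of patterns is taken from~\cite{CDJR23}; decoupling conditions for lattice fields go back to Pfister~\cite{Pf02}. Describing a block by a pointer to another occurrence is the device of Ziv and Lempel~\cite{ZL77} and of Ornstein and Weiss~\cite{OW93}, and Lemma~\ref{lem-rep} averages it over the two scanning directions. The merging of boxes in Step~2 is familiar from bootstrap percolation~\cite{AL88}, and the notion of a stopping set comes from iterative decoding~\cite{DPTRU02}.
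\end{remark}

\begin{remark}\textbf{What is not proved.}
We determine the threshold to leading order only. For uniform binary labels in the plane, the two-point concentration proved in~\cite{NY} is finer. We also do not treat patterns observed up to rotation or reflection, or proper colorings with $3\leq q\leq2d$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Put $Y_k:=\sum_w\pi_k(w)^\alpha$, and let $\ell\geq k$. Choose $n$ and an $\ell$-cube $Q$ with $Q^+\subseteq\Lambda_n$. The cube $Q$ contains $t:=\lfloor\ell/k\rfloor^d$ disjoint $k$-cubes that cover all but at most $dk\ell^{d-1}$ of its sites. If $w_1,\dots,w_t$ are the corresponding subpatterns of $w\in\cA^{\Lambda_\ell}$, the two hypotheses give
\[
 \pi_\ell(w)\leq\e^{c_\ell}\,\P_n(x_Q=w)\leq\e^{c_\ell}\prod_{i=1}^t\e^{c_k}\pi_k(w_i).
\]
Hence $Y_\ell\leq\e^{\alpha c_\ell}q^{dk\ell^{d-1}}(\e^{\alpha c_k}Y_k)^t$, and
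\[
 \limsup_{\ell\to\infty}\frac{\log Y_\ell}{\ell^d}\leq\frac{\log Y_k+\alpha c_k}{k^d}.
\]
Taking the limit inferior in $k$ shows that the limit~\eqref{eq-renyi} exists. It lies in $[0,\log q]$, and $s_{\alpha_j}\geq s_{4/3}$ for $j\geq2$.

Suppose that $s_{4/3}>0$. Lemma~\ref{lem-rep} and Steps~2--4 use only~\eqref{eq-ud} and~\eqref{eq-renyi}, so they are unchanged. In Step~1, the lower inequality is used only to obtain Property~i, and it suffices to redefine the tiles. Take the $(k+2g_k)$-cubes with position in $(k+2g_k)\zz^d$ that lie in $\Gamma$ and avoid the core, and let the tiles be their central $k$-cubes. Since $g_k=o(k)$, there are still $(K+o(1))(r/k)^d$ tiles, and they still cover all but $o(r^d)$ sites of $\Gamma$. Their $g_k$-neighborhoods are disjoint and lie in the chamber, so Hypothesis~ii can be applied to them successively. This gives the same expressions for $\lambda$ and $M$, and the rest of Step~1 is unchanged.
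\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-algo}]
The algorithm makes one run for each pattern in the deck, and begins that run by writing the pattern on $\Lambda_r$. At any stage, the \emph{remaining deck} is obtained from $\cD_r(x)$ by removing the patterns of all completely labeled $r$-cubes, with multiplicity. The run is abandoned if this removal is impossible.

As long as there is an incompletely labeled $r$-cube in $\Lambda_n$ whose labels are compatible with exactly one distinct pattern of the remaining deck, that pattern is written on it. If a run ends with a complete labeling whose deck is $\cD_r(x)$, the algorithm returns this labeling. There are at most $n^d$ runs, each with at most $n^d$ writing steps, so the running time is polynomial.

With high probability, \eqref{eq-islands} holds and there is no stopping set. Then $x$ is identifiable by Step~3, so any output equals $x$. It remains to show that the run starting from $x_{\Lambda_r}$ labels every site.

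In this run all written labels are correct. Indeed, by induction, the true pattern of an incompletely labeled cube is always compatible with its labels and belongs to the remaining deck. Let $D$ be the set of unlabeled sites when the run stops. If $v\in V'$ and $v+\Lambda_k$ is labeled, then each $r$-cube containing it has only one compatible pattern, and so is completely labeled. Since $V'$ is connected and contains $0$, we get $D\subseteq U$.

If $|Q\cap D|=1$, then, because the run has stopped, the remaining deck contains a compatible pattern other than $x_Q$. This is the pattern of $x$ on a different $r$-cube meeting $D$. So $D$ would be a stopping set if it were nonempty. Hence $D$ is empty.
\end{proof}

\end{document}
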